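\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{defi}[prop]{Definition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{{\cal R}}
\newcommand{\pr}{\noindent{\em Proof:\ }}
\newcommand{\qed}{\hfill\vrule height 5pt width 5pt depth 0pt\medskip}

\begin{document}

\title{\bf A Hopf Algebra of Dimension 24\\
and the Trace Problem of Radford and Schneider}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the antipode $S$ of a finite dimensional Hopf algebra in
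characteristic zero. Radford and Schneider asked whether $\Tr(S^{2m})=0$
whenever $S^{2m}\neq\id$. We show that the answer is negative for every
$m\geq 2$, so the Larson--Radford theorem, which is the case $m=1$, extends to
no other exponent. For every odd $n\geq 3$ we construct a Hopf algebra of
dimension $8n$ with $\Tr(S^4)=4n$ and with an antipode of order $4n$. It is not
semisimple, and both it and its dual are generated by their coradicals. For
$n=3$ it has dimension 24, the least possible for a Hopf algebra with these
last properties.
\end{abstract}

\section{Introduction}

The symmetry of an irreducible inclusion of factors of finite index and depth 2
(D2 for short) is a finite dimensional $C^*$-Hopf algebra \cite{Szy,Lo}. The
result survives without positivity and without semisimplicity. B\"ohm and
Szlach\'anyi \cite{BSz} attached a dual pair of Hopf algebroids to any D2
Frobenius 1-morphism of an additive bicategory. Every finite dimensional Hopf
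algebra appears in this way, with its antipode twisted by a character. For a
recent treatment of the irreducible case see \cite{GP}.

What does not survive is the involutivity of the antipode. A Frobenius
1-morphism has two Fourier transformations, and the antipode of \cite{BSz} is
their ratio. Its square thus measures how far the harmonic analysis of the
extension is from the unitary one. One would like to know which spectra it can
have.

For a finite dimensional Hopf algebra in characteristic zero there are two
classical restrictions. The antipode has finite order \cite{R76}, and by the
theorems of Larson and Radford \cite{LR1,LR2} either $S^2=\id$ or $\Tr(S^2)=0$.
Radford and Schneider \cite{RS} studied the stronger property
\begin{equation}\label{VT}
S^{2m}\neq\id\quad\Longrightarrow\quad \Tr(S^{2m})=0\qquad(m\geq 1).
\end{equation}
If $S^2$ has order $d$, this says that all $d$-th roots of unity are eigenvalues
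of $S^2$ with the same multiplicity. They verified (\ref{VT}) in many cases,
including pointed Hopf algebras, and asked whether it always holds.

The spectrum of $S^2$ is also a principal tool in the classification of Hopf
algebras of a given dimension. The case of dimension $pq$ was completed only
recently \cite{ZLY,EN}. In the survey of Beattie and Garc\'\i a \cite{BG} the
first unresolved dimension is 24, the first case of the dimensions $8p$ with $p$
an odd prime. In every smaller dimension the coradical of the Hopf algebra, or
that of its dual, is a subalgebra. The opposite extreme consists of the
non-semisimple Hopf algebras generated by their coradical. These are the input
of the generalized lifting method of \cite{AC} and are not produced by it; see
also \cite{XH}.

In this paper we answer the question of Radford and Schneider by an example
which belongs to this extreme class together with its dual.

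\begin{theorem}\label{A}
For every odd $n\geq 3$ there is a non-semisimple Hopf algebra $H_n$ of
dimension $8n$ with the following properties.
\begin{itemize}
\item[i)] The antipode has order $4n$, and $\Tr(S^{2m})=4n$ for every even $m$
not divisible by $n$. In particular (\ref{VT}) fails for $m=2$.
\item[ii)] Both $H_n$ and $H_n^*$ are generated by their coradicals. In
particular neither is pointed, and neither coradical is a subalgebra.
\item[iii)] There are $2n$ grouplike elements in $H_n$ and $4$ in $H_n^*$.
\end{itemize}
\end{theorem}

By the classification recalled in \cite{BG}, no non-semisimple Hopf algebra of
dimension less than 24 has the property ii). The Hopf algebra $H_3$ realizes the
numbers $(6,4)$ of grouplike elements, one of the possibilities left open there.

The failure of (\ref{VT}) is tied neither to the exponent 2 nor to even
dimension:

\begin{theorem}\label{B}
For all integers $m\geq 2$ and $r\geq 2$ there is a finite dimensional Hopf
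algebra $K$ with
\[ \Tr(S^{2m})=\frac{\dim K}{r}, \]
such that every prime divisor of $\dim K$ divides $mr$. In particular (\ref{VT})
fails in some dimension which is a power of $p$, for every prime $p$.
\end{theorem}

The ingredients of the constructions have a history. The Hopf algebra $H_n$ is
obtained from a pointed Hopf algebra of Radford \cite{R75} by adjoining an
element which implements a twisted automorphism in the sense of \cite{Da}. The
same device gives the Kac--Paljutkin algebra \cite{KP} and the quantum Weyl
group \cite{KiR,LeS}. The search for this particular twisted automorphism was
guided by the Brauer--Picard groups computed in \cite{BN}. Theorem \ref{B} uses
a twist of a smash product which is supported on the normal Hopf subalgebra, as
was done for finite groups in \cite{Ni}.

We do not classify the Hopf algebras of dimension 24. Nor do we decide
Andruskiewitsch's question whether square-free dimension forces semisimplicity
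(see \cite{BYZ}). Corollary \ref{prime} shows, however, that one natural
approach to that question fails.

The paper is organized as follows. Section \ref{pre} lists the known results
that we use. In Subsection \ref{con} we construct $H_n$. Subsections \ref{spec}
and \ref{mod} describe its antipode and its simple modules and comodules, which
proves Theorem \ref{A}. In Subsection \ref{ext} we translate the result to D2
Frobenius extensions. Theorem \ref{B} is proved in Section \ref{all}. The
Appendix explains where the formulae come from.

The ground field $k$ is algebraically closed of characteristic zero, and
$\ii\in k$ is a fixed square root of $-1$. All Hopf algebras are finite
dimensional.

\section{Preliminaries: Freeness, twists and doubles}\label{pre}

We write $\Delta(h)=h_{(1)}\ot h_{(2)}$ and $\Ad(g)(h)=ghg^{-1}$, and we denote
by $G(H)$ the group of grouplike elements of $H$. A general reference is
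\cite{Rbook}.

A sub-bialgebra $H'$ of a Hopf algebra $H$ is a Hopf subalgebra, and $H$ is a
free $H'$-module by the Nichols--Zoeller theorem \cite{NZ}. We need two
consequences.

\begin{lemma}\label{nz}
i) A subcoalgebra $C\subset H$ with $\dim C>\frac12\dim H$ generates $H$ as an
algebra.

ii) Left multiplication by a grouplike element $g\neq 1$ has trace zero on $H$.
\end{lemma}

\pr The subalgebra generated by $C$ is a sub-bialgebra, so its dimension divides
$\dim H$. This gives i). For ii) use that $H$ is free over the group algebra of
$\langle g\rangle$. \qed

A {\em twist} for $H$ is an invertible element $F=\sum F^1\ot F^2$ of $H\ot H$
such that
\[ (F\ot 1)(\Delta\ot\id)(F)=(1\ot F)(\id\ot\Delta)(F),\qquad
(\eps\ot\id)(F)=(\id\ot\eps)(F)=1 . \]
By \cite[Theorem 2.3.4]{Ma} the algebra $H$ with the coproduct
$F\Delta(-)F^{-1}$ is a Hopf algebra $H^F$. Its antipode is $S_F=\Ad(U)\circ S$,
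where $U=\sum F^1S(F^2)$. Hence
\begin{equation}\label{twist}
S_F^2=\Ad\big(US(U)^{-1}\big)\circ S^2 .
\end{equation}

Let $(D,\RR)$ be a quasitriangular Hopf algebra. Then $(S\ot S)(\RR)=\RR$, and
$\RR$ is a twist by the Yang--Baxter equation. By \cite{Dr} the element
$v=\sum S(\RR^2)\RR^1$ is invertible, $S^2=\Ad(v)$, and
\begin{equation}\label{g}
g_D:=vS(v)^{-1}\ \mbox{ is grouplike, with }\ S^4=\Ad(g_D).
\end{equation}

The Drinfeld double $D(B)$ of a Hopf algebra $B$ is a quasitriangular Hopf
algebra on the space $B^*\ot B$, generated by the Hopf subalgebras
$B^{*\,\rm cop}$ and $B$. Its group of grouplike elements is the direct product
$G(B^*)\times G(B)$. If $a\in G(B)$ and $\alpha\in G(B^*)$ are the distinguished
grouplike elements, then
\begin{equation}\label{KR}
g_{D(B)}=\alpha^{\pm1}\ot a^{\pm1},
\end{equation}
see \cite{Dr,KR}. The signs depend on conventions and play no role below.

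\section{Hopf algebras of dimension $8n$}

Throughout the section $n\geq3$ is an odd integer.

\subsection{The construction}\label{con}

In the group algebra $k\langle z\rangle$ of the cyclic group of order $n$ put
\[ c=\tfrac12(z+z^{-1}),\qquad s=\tfrac12(z-z^{-1}) . \]
Since $n$ is odd, $(1+z^2)(1-z^2+z^4-\dots+z^{2(n-1)})=1+z^{2n}=2$. So $c$ is
invertible. We put $t=c^{-1}s$, so that
\begin{equation}\label{zt}
z^{\pm1}=c\pm s=c(1\pm t).
\end{equation}

\begin{defi}\rm
Let $R$ be the algebra with generators $z,u,x$ and relations
\begin{equation}\label{relR}
z^n=1,\quad u^2=1,\quad zu=uz,\quad zx=xz,\quad ux=-xu,\quad x^2=sc .
\end{equation}
Let $H=H_n$ be the algebra generated by $R$ and an element $w$, subject to
\begin{equation}\label{relw}
wz=z^{-1}w,\qquad wu=uw,\qquad wx=\ii\,xw,\qquad w^2=cu .
\end{equation}
\end{defi}

\begin{lemma}\label{basis}
We have $H=R\oplus Rw$. The elements $z^ju^bx^dw^e$, with $j\in\mathbb Z/n$ and
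$b,d,e\in\{0,1\}$, form a basis of $H$. In particular $\dim H=8n$.
\end{lemma}

\pr The algebra $R$ is the skew group algebra of $\langle u\rangle$ acting by
$x\mapsto -x$ on $k\langle z\rangle[x]/(x^2-sc)$. So it has the basis
$z^ju^bx^d$. The assignment
\[ \tau(z)=z^{-1},\qquad\tau(u)=u,\qquad\tau(x)=\ii x \]
fixes $c$ and changes the sign of $s$. Hence it respects (\ref{relR}) and
defines an automorphism of $R$. It satisfies $\tau^2=\Ad(u)=\Ad(cu)$ and
$\tau(cu)=cu$. In the skew polynomial ring $R[w;\tau]$ the element $f=w^2-cu$
therefore commutes with $w$ and satisfies $fy=\tau^2(y)f$ for $y\in R$. So the
left ideal generated by $f$ is two sided. Since $f$ is monic of degree 2, the
quotient $H$ is a free left $R$-module with basis $1,w$. \qed

We shall use the element $\xi=c^{-1}x$. It commutes with $z$ and satisfies
\begin{equation}\label{xi}
\xi^2=t,\qquad u\xi=-\xi u,\qquad w\xi=\ii\,\xi w .
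\end{equation}

\begin{theorem}\label{hopf}
The algebra $H$ is a Hopf algebra in which $z$ and $u$ are grouplike and
\begin{align*}
\Delta(x)&=x\ot z^{-1}+uz\ot x, & \eps(x)&=0, & S(x)&=xu,\\
\Delta(w)&=w\ot w+u\xi w\ot\xi w, & \eps(w)&=1, & S(w)&=zuw .
\end{align*}
The entries of the matrix
\begin{equation}\label{e}
\begin{pmatrix} e_{11}&e_{12}\\ e_{21}&e_{22}\end{pmatrix}
=\begin{pmatrix} w&u\xi w\\ \xi w&uw\end{pmatrix}
\end{equation}
satisfy $\Delta(e_{ab})=\sum_l e_{al}\ot e_{lb}$ and $\eps(e_{ab})=\delta_{ab}$.
\end{theorem}

\pr {\em The coproduct on $R$.} The only relation in (\ref{relR}) which needs
attention is the last one. The two summands of $\Delta(x)$ anticommute and
$sc=\frac14(z^2-z^{-2})$, so
\[ \Delta(x)^2=x^2\ot z^{-2}+z^2\ot x^2
=\tfrac14(z^2\ot z^2-z^{-2}\ot z^{-2})=\Delta(sc). \]
Thus $\Delta:R\to R\ot R$ is an algebra map.

{\em The coproduct on $H$.} For $f\in k\langle z\rangle$ write $f_1=f\ot1$ and
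$f_2=1\ot f$. These elements are central in $R\ot R$. Put
\[ P=\xi\ot1,\qquad Q=u\ot\xi,\qquad J=1-PQ=1\ot1+u\xi\ot\xi, \]
so that the proposed value of $\Delta(w)$ is $J(w\ot w)$. We have $P^2=t_1$,
$Q^2=t_2$ and $PQ=-QP$. Consequently
\begin{equation}\label{PJ}
PJ=P-t_1Q,\qquad QJ=Q+t_2P,\qquad JP=P+t_1Q,\qquad JQ=Q-t_2P .
\end{equation}
By (\ref{zt}),
\[ \Delta(c)=c_1c_2(1+t_1t_2),\qquad
\Delta(x)=c_1c_2\big[(1-t_2)P+(1+t_1)Q\big]. \]
In particular $1+t_1t_2$ is invertible. The automorphism $\tau\ot\tau$
multiplies $P$ and $Q$ by $\ii$ and changes the signs of $t_1$ and $t_2$. Hence
\[ \Delta(\xi)=\frac{(1-t_2)P+(1+t_1)Q}{1+t_1t_2},\qquad
(\tau\ot\tau)\Delta(\xi)=\ii\,\frac{(1+t_2)P+(1-t_1)Q}{1+t_1t_2}. \]
From (\ref{PJ}) we compute
\begin{align*}
\big[(1-t_2)P+(1+t_1)Q\big]J&=(1-t_2)(P-t_1Q)+(1+t_1)(Q+t_2P)=(1+t_1t_2)(P+Q),\\
J\big[(1+t_2)P+(1-t_1)Q\big]&=(1+t_2)(P+t_1Q)+(1-t_1)(Q-t_2P)=(1+t_1t_2)(P+Q).
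\end{align*}
This proves the two identities on which the construction rests:
\begin{equation}\label{key}
\Delta(\xi)\,J=P+Q,\qquad J\,(\tau\ot\tau)\Delta(\xi)=\ii\,(P+Q).
\end{equation}

We can now check that $W=J(w\ot w)$ satisfies the relations (\ref{relw}). The
first two hold because $J$ commutes with $z\ot z$ and with $u\ot u$. In
particular $W$ commutes with $\Delta(c)$. By (\ref{key}),
\[ W\Delta(\xi)=J\,(\tau\ot\tau)\Delta(\xi)\,(w\ot w)
=\ii\,(P+Q)(w\ot w)=\ii\,\Delta(\xi)W , \]
and multiplication by $\Delta(c)$ gives the third relation. Finally
$(\tau\ot\tau)(J)=1+PQ$ and $(PQ)^2=-t_1t_2$, so
\[ W^2=(1-PQ)(1+PQ)(cu\ot cu)=(1+t_1t_2)\,c_1c_2\,(u\ot u)=\Delta(cu). \]
Hence $\Delta$ extends to an algebra map $H\to H\ot H$. The map $\eps$ respects
all relations because $\eps(c)=1$ and $\eps(s)=0$.

{\em The coalgebra axioms.} The definition of $\Delta(w)$ and the first identity
in (\ref{key}) give
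\[ \Delta(w)=w\ot w+u\xi w\ot\xi w,\qquad
\Delta(\xi w)=\xi w\ot w+uw\ot\xi w . \]
Multiplying on the left by $u\ot u$ we get
\[ \Delta(uw)=uw\ot uw+\xi w\ot u\xi w,\qquad
\Delta(u\xi w)=u\xi w\ot uw+w\ot u\xi w . \]
These are the four formulae $\Delta(e_{ab})=\sum_le_{al}\ot e_{lb}$, and clearly
$\eps(e_{ab})=\delta_{ab}$. So coassociativity and the counit axioms hold on
$w=e_{11}$. They hold on the grouplike elements $z,u$ and on the skew-primitive
element $x$. Being equalities of algebra maps, they hold on $H$.

{\em The antipode.} Put $S(z)=z^{-1}$ and $S(u)=u$, so that $S(c)=c$ and
$S(s)=-s$. The element $S(x)=xu$ commutes with $z$ and anticommutes with $u$, and
$S(w)=zuw$ commutes with $u$. The remaining relations, read in the opposite
order, are
\begin{align*}
S(x)^2&=-x^2=S(sc), & S(z)S(w)&=uw=S(w)S(z^{-1}),\\
S(w)^2&=w^2=S(cu), & S(x)S(w)&=zxw=\ii\,S(w)S(x).
\end{align*}
Thus $S$ extends to an algebra anti-homomorphism, and it suffices to verify the
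antipode axioms on the generators. They are obvious for $z$ and $u$. For $x$
they read $xuz^{-1}+uz^{-1}x=0$ and $xz+uzxu=0$, which hold by (\ref{relR}). For
$w$ we use $S(\xi)=\xi u$ to find
\[ S(e_{12})=\ii\,zu\xi w,\qquad S(e_{21})=-\ii\,z\xi w . \]
Then (\ref{relw}) and (\ref{xi}) give
\begin{align*}
S(e_{11})e_{11}+S(e_{12})e_{21}&=zu(1-\xi^2)w^2=zc(1-t)=1,\\
e_{11}S(e_{11})+e_{12}S(e_{21})&=z^{-1}u(1+\xi^2)w^2=z^{-1}c(1+t)=1,
\end{align*}
where the last steps are (\ref{zt}). \qed

\begin{rem}\rm
Lemma \ref{basis} and Theorem \ref{hopf} hold, with the same proofs, over any
commutative ring containing $\frac12$ and a square root of $-1$.
\end{rem}

\subsection{The spectrum of the antipode}\label{spec}

\begin{theorem}\label{trace}
In $H$ we have $S^2=\Ad(uz)$. The antipode has order $4n$, and
\[ \Tr(S^{2m})=\begin{cases}
0 & \mbox{if $m$ is odd},\\
4n& \mbox{if $m$ is even and $n\nmid m$},\\
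8n& \mbox{if $2n\mid m$}.
\end{cases} \]
The eigenvalues $1$ and $-1$ of $S^2$ have multiplicity $2n+2$ each. Every other
$2n$-th root of unity has multiplicity $2$.
\end{theorem}

\pr The automorphism $S^2$ fixes $z$ and $u$, while
\[ S^2(x)=uxu=-x,\qquad S^2(w)=S(w)S(u)S(z)=zuw\,uz^{-1}=z^2w . \]
These are the values of $\Ad(uz)$. On the basis of Lemma \ref{basis} we obtain
\[ S^{2m}(z^ju^bx^dw^e)=(-1)^{md}\,z^{j+2me}u^bx^dw^e . \]
The trace on $R$ is therefore $2n(1+(-1)^m)$. The trace on $Rw$ is the same
number if $n\mid m$, and it is zero otherwise. On $R$ the eigenvalues of $S^2$
are $\pm1$, with multiplicity $2n$ each. On $Rw$ they are the numbers $\pm\zeta$
with $\zeta^n=1$, with multiplicity 2 each. So $S^2$ has order $2n$. No odd power
of $S$ is the identity, since $H$ is not commutative. \qed

This proves Theorem \ref{A} i).

For the Taft algebras and the small quantum groups, a prime which divides the
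order of $S^2$ divides the dimension at least twice. If this were a general
fact, then square-free dimension would force $S^2=\id$, and hence
semisimplicity. It is not a general fact:

\begin{cor}\label{prime}
For every odd prime $p$, the order of $S^2$ on $H_p$ is divisible by $p$, while
$\dim H_p$ is not divisible by $p^2$.
\end{cor}

\subsection{Modules and comodules}\label{mod}

\begin{prop}\label{coalg}
As a coalgebra, $H$ is the direct sum of the pointed coalgebra $R$ and of $n$
simple coalgebras of dimension $4$. The group $G(H)=\langle z,u\rangle$ is cyclic
of order $2n$, and the coradical of $H$ has dimension $6n$.
\end{prop}

\pr The Hopf subalgebra $R$ is generated by $z$, $u$ and the skew-primitive
element $x$. So it is pointed, with $G(R)=\langle z,u\rangle$. The elements
$1,u\xi,\xi,u$ form a basis of $R$ over $k\langle z\rangle$. Hence the elements
$z^je_{ab}$ form a basis of $Rw$ over $k$. For each fixed $j$ they span a
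$2\times2$ matrix coalgebra, by Theorem \ref{hopf}. \qed

\begin{prop}\label{alg}
As an algebra, $H\simeq E\times M_4(k)^{(n-1)/2}$, where $E$ has dimension $8$
and $E/{\rm rad}\,E\simeq k^4$. In particular $H$ is not semisimple,
$|G(H^*)|=4$, and the coradical of $H^*$ has dimension $8n-4$.
\end{prop}

\pr For $\zeta^n=1$ let $p_\zeta\in k\langle z\rangle$ be the primitive
idempotent with $zp_\zeta=\zeta p_\zeta$. It is central in $R$, and
$wp_\zeta w^{-1}=p_{\zeta^{-1}}$.

Let $\zeta\neq1$. Then $\zeta\neq\zeta^{-1}$, and $p_\zeta+p_{\zeta^{-1}}$ is a
central idempotent of $H$ which is the sum of two conjugate orthogonal
idempotents. The corresponding direct factor of $H$ is thus
$M_2(p_\zeta Hp_\zeta)$. Since $p_\zeta Rwp_\zeta=0$, we have
$p_\zeta Hp_\zeta=p_\zeta R$. This algebra has dimension 4. It is generated by
two anticommuting elements whose squares are $1$ and
$\frac14(\zeta^2-\zeta^{-2})\neq0$, so it is $M_2(k)$. Hence each pair
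$\{\zeta,\zeta^{-1}\}$ contributes one factor $M_4(k)$.

The remaining factor $E=p_1H$ has dimension 8. In it $x^2=0$ and $w^2=u$. The
ideal $Ex=xE$ has square zero, and the quotient by it is $k[w]/(w^4-1)\simeq k^4$.

The last assertions follow because $G(H^*)$ is the set of characters of $H$, and
the coradical of $H^*$ is the dual space of $H/{\rm rad}\,H$. \qed

\noindent{\em Proof of Theorem \ref{A}:} Part i) is Theorem \ref{trace}.
Non-semisimplicity and part iii) are contained in Propositions \ref{coalg} and
\ref{alg}. The two coradicals have dimensions $6n$ and $8n-4$, and both numbers
lie strictly between $4n$ and $8n$. By Lemma \ref{nz} i) the coradicals generate
$H$ and $H^*$, respectively. Being proper subspaces, they are not subalgebras.
\qed

\subsection{The Frobenius extension of depth 2}\label{ext}

We recall the inverse construction of \cite[Subsection 3.3]{BSz}. Let $\cal H$
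be a Hopf algebroid over a ring $L$ with a two sided non-degenerate integral.
Then there is a D2 Frobenius 1-morphism $\iota$ in an additive bicategory, with
${\rm End}(\iota)\simeq L$, such that the Hopf algebroid
${\rm End}(\iota\times\bar\iota)$ is strictly isomorphic to $\cal H$. The
antipode of $\cal H$ corresponds to $\dot{\cal F}^{-1}\circ{\cal F}$, where
$\cal F$ and $\dot{\cal F}$ are the two Fourier transformations
${\rm End}(\iota\times\bar\iota)\to{\rm End}(\bar\iota\times\iota)$.

\begin{cor}
There is a D2 Frobenius 1-morphism $\iota$ with ${\rm End}(\iota)=k$ and
${\rm End}(\iota\times\bar\iota)\simeq H_n$ as bialgebras, for which
$(\dot{\cal F}^{-1}\circ{\cal F})^2=\Ad(z)$. This operator has order $n$, and each
of its non-trivial powers has trace $4n$.
\end{cor}

\pr Put $\Lambda_0=\big(\sum_{g\in G(H)}g\big)x$. It is a left integral in $R$,
because $\big(\sum_jz^j\big)x^2=0$. Then $\Lambda=(1+w)\Lambda_0$ is a non-zero
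left integral in $H$, since $\eps\circ\tau=\eps$ and $w^2\Lambda_0=\Lambda_0$. We
have $\Lambda h=\alpha(h)\Lambda$ for the character
\[ \alpha(z)=1,\qquad\alpha(u)=-1,\qquad\alpha(x)=0,\qquad\alpha(w)=-\ii . \]
Following \cite{BSz}, we regard $H$ as a Hopf algebroid over $k$ with twisted
antipode. The left bialgebroid is $(H,\Delta,\eps)$. The right coproduct, the
right counit and the antipode are
\[ \gamma_R(h)=h_{(1)}\,\alpha(S(h_{(2)}))\ot h_{(3)},\qquad \pi_R=\alpha,\qquad
\tilde S(h)=\alpha(h_{(1)})S(h_{(2)}). \]
For this structure $\Lambda$ is a two sided integral. It is non-degenerate by the
Larson--Sweedler theorem \cite{LS}, as $\gamma_R$ differs from $\Delta$ by an
automorphism in the first tensor factor. So the inverse construction applies.

The square of the antipode is the algebra automorphism
\[ \tilde S^2(h)=\alpha(h_{(1)})\,S^2(h_{(2)})\,\alpha(S(h_{(3)})). \]
It fixes $z$ and $u$, and it sends $x$ to $\alpha(uz)S^2(x)=x$. Since $\alpha$ and
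$\alpha\circ S$ vanish on $e_{12}$ and $e_{21}$, it sends $w=e_{11}$ to
$S^2(w)=z^2w$. Hence $\tilde S^2=\Ad(z)$. This map is the identity on $R$ and is
left multiplication by $z^2$ on $Rw$, which gives the order and the traces. \qed

\section{Arbitrary even powers of the antipode}\label{all}

On the two summands of $H=R\oplus Rw$ the map $S^4$ is left multiplication by the
grouplike elements $1$ and $z^4$, and only the first summand contributes to the
trace. The next construction produces $r$ summands with the same behaviour.

\begin{prop}\label{wreath}
Let $(D,\RR)$ be a quasitriangular Hopf algebra, and let $m$ be such that
$S^{2m}=\id$ on $D$ and $g_D^m\neq1$. Then for every $r\geq2$ there is a Hopf
algebra $K$ of dimension $r(\dim D)^r$ with $\Tr(S_K^{2m})=(\dim D)^r$.
\end{prop}

\pr Let the cyclic group $\langle\pi\rangle$ of order $r$ permute the factors of
$D^{\ot r}$ cyclically. Form the Hopf algebra
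\[ K_0=D^{\ot r}\rtimes\langle\pi\rangle
=\bigoplus_{j\in\mathbb Z/r}D^{\ot r}\pi^j, \]
in which $\pi$ is grouplike. For $d\in D$ and $j\in\mathbb Z/r$ let $d_{[j]}$ be
the copy of $d$ in the $j$-th factor, so that $\pi d_{[j]}\pi^{-1}=d_{[j+1]}$. On
$K_0$ we have $S^{2m}=\id$, since this holds on $D^{\ot r}$ and on $\pi$.

The map $d\mapsto d_{[0]}$ is a Hopf algebra map, so
$F=\sum\RR^1_{[0]}\ot\RR^2_{[0]}$ is a twist for $K_0$. We put $K=K_0^F$. In $D$
the identity $(S\ot S)(\RR)=\RR$ gives
\[ \sum\RR^1S(\RR^2)=\sum S(\RR^1)S^2(\RR^2)=S(v). \]
Also $S^2(v)=v$, because $S^2=\Ad(v)$. In the notation of (\ref{twist}) we thus
have $U=S(v)_{[0]}$ and
\[ US(U)^{-1}=\big(S(v)v^{-1}\big)_{[0]}=(g_D^{-1})_{[0]} . \]
This element is grouplike in $K_0$, so it is fixed by $S^2$. Writing $b=g_D^m$,
we obtain from (\ref{twist})
\[ S_K^{2m}=\Ad\big(b_{[0]}^{-1}\big)\circ S^{2m}=\Ad\big(b_{[0]}^{-1}\big). \]

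By (\ref{g}) we have $\Ad(b)=S^{4m}=\id$ on $D$, that is, $b$ is central in $D$.
Therefore
\[ S_K^{2m}(y\pi^j)=b_{[0]}^{-1}\,b_{[j]}\;y\pi^j\qquad(y\in D^{\ot r}). \]
For $j=0$ this is the identity map of $D^{\ot r}$. For $j\neq0$ the grouplike
element $b_{[0]}^{-1}b_{[j]}$ of $D^{\ot r}$ is different from $1$, since
$b\neq1$. By Lemma \ref{nz} ii) these summands contribute nothing to the trace.
\qed

\noindent{\em Proof of Theorem \ref{B}:} Choose a prime $p$ dividing $m$ and a
primitive $p$-th root of unity $q$. Let $B$ be the generalized Taft algebra with
generators $h,y$ and
\[ h^{pm}=1,\qquad y^p=0,\qquad hy=q\,yh,\qquad
\Delta(h)=h\ot h,\qquad\Delta(y)=y\ot1+h\ot y . \]
It has the basis $h^jy^l$, with $0\leq j<pm$ and $0\leq l<p$, so $\dim B=p^2m$.
We have $S^2(h)=h$ and $S^2(y)=q^{-1}y$. Hence $S^{2m}$ is the identity on $B$,
on $B^{*\,\rm cop}$, and so on $D=D(B)$.

Let $\lambda\in B^*$ take the value 1 on $y^{p-1}$ and 0 on the other basis
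elements. The $q$-binomial formula for $\Delta(h^jy^l)$ shows that
\[ (\lambda\ot\id)\Delta(f)=\lambda(f)\,1,\qquad
(\id\ot\lambda)\Delta(f)=\lambda(f)\,h^{p-1}\qquad(f\in B). \]
So the distinguished grouplike element of $B$ is $a=h^{\pm(p-1)}$. Since $pm$ does
not divide $(p-1)m$, we have $a^m\neq1$. By (\ref{KR}) it follows that
$g_D^m\neq1$.

Proposition \ref{wreath} now yields a Hopf algebra $K$ of dimension
$r(p^2m)^{2r}$ with $\Tr(S^{2m})=(\dim K)/r$. This number is neither $0$ nor
$\dim K$, so (\ref{VT}) fails. For $m=r=p$ the dimension of $K$ is $p^{6p+1}$.
\qed

\begin{rem}\rm
In Theorems \ref{A} and \ref{B} the non-zero traces that we computed are positive
integers dividing the dimension. We do not know whether this holds for every
non-zero $\Tr(S^{2m})$ on every Hopf algebra. If it does, Theorem \ref{B} lists
all the ratios $\Tr(S^{2m})/\dim K$ other than $0$ and $1$.
\end{rem}

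\section{Appendix: The origin of the formulae}

This section is motivation only, and no proof depends on it.

The Brauer--Picard group of the representation category of Sweedler's Hopf
algebra contains $PSL_2(k)$ \cite{BN}. One may picture it as acting on a
projective line of Morita equivalent tensor categories. Two distinct points of
the line give a dual pair of Hopf algebras of dimension 4, that is, an
irreducible D2 extension.

The dihedral subgroup of order $2n$ is the product of a cyclic group of order $n$
and a reflection group of order 2. It has no fixed point on the line. But the
rotations fix the point $0$ and the reflection fixes the point $1$. This suggests
a bicrossed product in the sense of Kac, of dimension $4\cdot 2n$, in which the
two factors of the dihedral group are attached to different points.

The rotations lead to Radford's Hopf algebra $R$. The reflection exchanges their
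two fixed points $0$ and $\infty$. It should therefore act on $R$ by a twisted
automorphism rather than by a Hopf automorphism, and this is the pair $(\tau,J)$
of Subsection \ref{con}. Once $\tau$ is given, the intertwining condition implicit
in (\ref{key}) is a linear equation for $J$. The reflection moves the
distinguished grouplike element of $R$, and this is what produces the factor
$z^2$ in $S^2(w)=z^2w$.

\begin{thebibliography}{99}
\small
\bibitem{AC} N. Andruskiewitsch, J. Cuadra, {\em On the structure of
(co-Frobenius) Hopf algebras}, J. Noncommut. Geom. 7 (2013), 83--104.
\bibitem{BYZ} J. Bao, Z. Yu, Y. Zheng, {\em On quasi-triangular Hopf algebras of
square-free dimensions}, arXiv:2611.25676.
\bibitem{BG} M. Beattie, G. A. Garc\'\i a, {\em Classifying Hopf algebras of a
given dimension}, Contemp. Math. 585 (2013), 125--152.
\bibitem{BSz} G. B\"ohm, K. Szlach\'anyi, {\em Hopf algebroid symmetry of abstract
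Frobenius extensions of depth 2}, arXiv:math/0305136.
\bibitem{BN} C.-G. Bontea, D. Nikshych, {\em On the Brauer--Picard group of a
finite symmetric tensor category}, J. Algebra 440 (2015), 187--218.
\bibitem{Da} A. Davydov, {\em Twisted automorphisms of Hopf algebras},
arXiv:0708.2757.
\bibitem{Dr} V. G. Drinfeld, {\em On almost cocommutative Hopf algebras},
Leningrad Math. J. 1 (1990), 321--342.
\bibitem{EN} P. Etingof, D. Nikshych, {\em Tensor categories of Frobenius--Perron
dimension $pq$}, arXiv:2612.48448.
\bibitem{GP} M. Ghosh, S. Palcoux, {\em Depth two and fiber functors},
arXiv:2611.35477.
\bibitem{KP} G. I. Kac, V. G. Paljutkin, {\em Finite ring groups}, Trudy Moskov.
Mat. Ob\v s\v c. 15 (1966), 224--261.
\bibitem{KR} L. H. Kauffman, D. E. Radford, {\em A necessary and sufficient
condition for a finite-dimensional Drinfel'd double to be a ribbon Hopf algebra},
J. Algebra 159 (1993), 98--114.
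\bibitem{KiR} A. N. Kirillov, N. Reshetikhin, {\em $q$-Weyl group and a
multiplicative formula for universal $R$-matrices}, Comm. Math. Phys. 134 (1990),
421--431.
\bibitem{LR1} R. G. Larson, D. E. Radford, {\em Finite dimensional cosemisimple
Hopf algebras in characteristic 0 are semisimple}, J. Algebra 117 (1988),
267--289.
\bibitem{LR2} R. G. Larson, D. E. Radford, {\em Semisimple cosemisimple Hopf
algebras}, Amer. J. Math. 110 (1988), 187--195.
\bibitem{LS} R. G. Larson, M. E. Sweedler, {\em An associative orthogonal bilinear
form for Hopf algebras}, Amer. J. Math. 91 (1969), 75--94.
\bibitem{LeS} S. Z. Levendorskii, Ya. S. Soibelman, {\em Some applications of the
quantum Weyl groups}, J. Geom. Phys. 7 (1990), 241--254.
\bibitem{Lo} R. Longo, {\em A duality for Hopf algebras and for subfactors I},
Comm. Math. Phys. 159 (1994), 133--150.
\bibitem{Ma} S. Majid, {\em Foundations of Quantum Group Theory}, Cambridge
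University Press, 1995.
\bibitem{NZ} W. D. Nichols, M. B. Zoeller, {\em A Hopf algebra freeness theorem},
Amer. J. Math. 111 (1989), 381--385.
\bibitem{Ni} D. Nikshych, {\em $K_0$-rings and twisting of finite dimensional
semisimple Hopf algebras}, Comm. Algebra 26 (1998), 321--342.
\bibitem{R75} D. E. Radford, {\em On the coradical of a finite-dimensional Hopf
algebra}, Proc. Amer. Math. Soc. 53 (1975), 9--15.
\bibitem{R76} D. E. Radford, {\em The order of the antipode of a finite
dimensional Hopf algebra is finite}, Amer. J. Math. 98 (1976), 333--355.
\bibitem{Rbook} D. E. Radford, {\em Hopf Algebras}, World Scientific, 2012.
\bibitem{RS} D. E. Radford, H.-J. Schneider, {\em On the even powers of the
antipode of a finite-dimensional Hopf algebra}, J. Algebra 251 (2002), 185--212.
\bibitem{Szy} W. Szyma\'nski, {\em Finite index subfactors and Hopf algebra
crossed products}, Proc. Amer. Math. Soc. 120 (1994), 519--528.
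\bibitem{XH} R. Xiong, N. Hu, {\em Finite-dimensional Hopf algebras generated by
the coradical}, arXiv:2611.24447.
\bibitem{ZLY} X. Zhen, G. Liu, J. Yu, {\em Hopf algebras of dimension $pq$ are
trivial}, arXiv:2611.39864.
\end{thebibliography}

\end{document}
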